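\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Characteristic classes of Riemannian foliations]{Topological invariance of the characteristic classes of Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R30; 57R20; 53C12; 58J28}
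\keywords{Riemannian foliation, antibasic cohomology, Pontryagin class, secondary class, topological invariance}

\begin{abstract}
The normal bundle of a Riemannian foliation has Pontryagin and Euler classes in basic cohomology. It also has secondary classes, some of which vary continuously with the foliation. We determine how these classes behave under foliated homeomorphisms of closed manifolds. The basic Pontryagin and Euler classes are topological invariants, which extends Novikov's theorem to the leaf spaces of Riemannian foliations. A secondary class of framed Riemannian foliations is a topological invariant if and only if it is independent of the bundle-like metric, and this is true of every secondary class unless the codimension is $3$ modulo $4$. The proof places the Chern--Simons forms in the antibasic cohomology of Habib and Richardson, where they define classes in every degree. We show by example that homeomorphisms cannot be replaced by foliated homotopy equivalences.
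\end{abstract}

\maketitle

\section{Introduction}

Novikov's theorem \cite{No} states that a homeomorphism $f:M\to M'$ of closed smooth manifolds satisfies
\begin{equation*}
f^{\ast}p_j(M')=p_j(M)\in H^{4j}(M;\Q).
\end{equation*}
Thus classes that are computed from curvature are preserved by a map that need not have a derivative anywhere. The theorem says nothing about the Chern--Simons forms \cite{CS}, which are primitives of the Pontryagin forms. Their periods are real numbers that move with the geometry, and there is no evident reason for a homeomorphism to respect them.

Suppose now that $M$ carries a Riemannian foliation $\F$ of codimension $q$. A polynomial $\Phi$ of degree $k$ in the Pontryagin and Euler forms of the normal bundle is a basic form. It therefore defines a class in basic cohomology,
\begin{equation*}
\Phi_b(\F)\in H_b^k(M,\F),
\end{equation*}
which serves as a characteristic class of the leaf space (see \cite{Mo}, \cite{To}). If $k>q$, the form vanishes identically \cite{Pa}. This vanishing produces the Cheeger--Simons classes \cite{ChS} and, when the normal bundle has a framing $s$, the secondary classes of Lazarov and Pasternack \cite{LP1}:
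\begin{equation*}
\widehat{\Phi}(\F)\in H^{k-1}(M;\R/\Z),\qquad \Delta_{\F,s}:H^{\ast}(RW_q)\to H^{\ast}(M;\R).
\end{equation*}
Here $RW_q$ is a truncated Weil algebra. Some of these classes vary continuously with $\F$ \cite{LP2}; we refer to \cite{Hu} for a survey.

It is an old question whether the characteristic classes of a foliation depend only on its topological type. The best known instance concerns the Godbillon--Vey class \cite{Gh}, which is zero for Riemannian foliations. There the invariance theorems of \cite{Ra} and \cite{HK} assume some regularity of the conjugacy. For Riemannian foliations, El Kacimi Alaoui and Nicolau \cite{EKN} proved that the basic cohomology algebra is a topological invariant, and \'Alvarez L\'opez and Masa \cite{ALM} extended this to the spectral sequence from its second term on. The basic signature and the \'Alvarez class are even foliated homotopy invariants \cite{BRA}, \cite{HR1}. As far as we know, the question has remained open for the classes displayed above. Novikov's theorem controls the image of $\Phi_b(\F)$ in $H^{k}(M)$, but that image is often zero when $\Phi_b(\F)$ is not. In special cases, characteristic numbers are given by residues at closed leaves \cite{LP2}, \cite{To}, \cite{GNT}, but a homeomorphism need not preserve even the linear holonomy of a closed leaf. In this paper we answer the question for Riemannian foliations of closed manifolds, with no regularity assumption on the homeomorphism.

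The cohomology in which we place the Chern--Simons forms comes from Habib and Richardson \cite{HR}. They made the $L^2$-orthogonal complement of the basic forms into a complex, whose cohomology $H_a^{\ast}(M,\F)$ they call antibasic, and showed that smooth foliated maps of Riemannian foliations act on it. A Chern--Simons form $T\Phi$ of the normal bundle need not be closed if $k\leq q$, and its de Rham class may depend on the metric if $k=q+1$. Both defects are basic forms. So the antibasic part of $T\Phi$ gives a class
\begin{equation*}
\cs_\Phi(\F,s)=[P_aT\Phi]\in H_a^{k-1}(M,\F)
\end{equation*}
for every $k$. In Section \ref{mapsSection} we let continuous foliated maps act on $H_a^{\ast}$, and in Section \ref{csSection} we show how the classes $\cs_\Phi$ determine the secondary classes (Proposition \ref{determineProp}).

The main construction is in Section \ref{differentialSection}. Given a foliated homeomorphism $f$, we embed $M$ in a closed manifold $B$ over which both normal bundles extend, together with their connections and with the topological equivalence between them that comes from $f$. The manifold $B$ is chosen so that \emph{every} primitive of the difference of the two characteristic forms has zero antibasic class on $M$ (Proposition \ref{extensionProp}). This turns the rational information in Novikov's theorem into an identity between real secondary invariants.

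In Section \ref{invarianceSection} we deduce that if $f$ preserves the transverse orientations, then
\begin{equation*}
f^{\ast}\Phi_b(\F')=\Phi_b(\F),\qquad f^{\ast}\cs_\Phi(\F',s')=\cs_\Phi(\F,s)+[P_a\tau],
\end{equation*}
where $\tau$ is a closed form with rational periods that can be taken to be zero if $f$ preserves the framings; see Theorems \ref{csTheorem} and \ref{basicTheorem}. For $k\geq q+2$, the class $\widehat\Phi(\F)$ is a topological invariant up to torsion (Theorem \ref{characterTheorem}). If $f$ preserves the framings, then
\begin{equation*}
f^{\ast}\circ\Delta_{\F',s'}=\Delta_{\F,s}
\end{equation*}
on all of $H^{\ast}(RW_q)$ when $q\not\equiv 3 \pmod 4$, and on an explicit subalgebra when $q\equiv 3\pmod 4$ (Theorem \ref{secondaryTheorem}). These theorems hold more generally for continuous maps that are local homeomorphisms in the transverse direction.

Linear flows on spheres are treated in Section \ref{flowSection}. We use them to prove that every class outside the subalgebra depends on the metric, so that our list of topological invariants in $H^{\ast}(RW_q)$ is complete (Theorem \ref{sharpTheorem}). Section \ref{examplesSection} contains examples. They show that the analogous statement for transversely holomorphic flows is false, and that the basic and Cheeger--Simons classes are not foliated homotopy invariants.

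\section{Basic and antibasic cohomology under continuous maps\label{mapsSection}}

Throughout, $M$ is a closed, connected, smooth manifold, and $\F$ is a smooth Riemannian foliation of codimension $q\geq 2$ with a bundle-like metric. We identify $Q=TM/T\F$ with $(T\F)^{\perp}$. We assume that $M$ and $Q$ are oriented; see Remark \ref{orientationRemark} for the general case. Primes denote the corresponding objects for a second such foliation $(M',\F')$. Cohomology has real coefficients unless others are shown.

A form $\beta$ is \textbf{basic} if $X\lrcorner\beta=0$ and $X\lrcorner d\beta=0$ for all $X\in T\F$. The $L^2$-orthogonal projection $P_b$ onto the basic forms preserves smoothness \cite{AL}, \cite{PR}. Hence $\Omega(M)=\Omega_b(M)\oplus\Omega_a(M)$, where the space $\Omega_a(M)$ of \textbf{antibasic} forms is the image of $P_a=I-P_b$. A continuous map is \textbf{foliated} if it sends each leaf into a leaf. We need the following facts from \cite[Sections 3 and 6]{HR}. The operator $d_a=P_ad$ on $\Omega_a(M)$ satisfies $d_aP_a=P_ad$ and $d_a^2=0$. By the antibasic Hodge theorem, its cohomology is finite dimensional and is isomorphic to that of the codifferential on $\Omega_a(M)$. We denote it by $H_a^{\ast}(M,\F)$. A smooth foliated map $g$ acts on basic cohomology by $g^{\ast}$ and on antibasic cohomology by $P_ag^{\ast}$, and these actions do not change under smooth homotopies through foliated maps.

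\begin{lemma}\label{sequenceLemma}
A form $\eta$ whose differential is basic defines a class $[\eta]_a:=[P_a\eta]$, and $[\eta]_a=0$ if and only if $\eta$ is the sum of a basic form and an exact form. There is an exact sequence
\begin{equation*}
\cdots\to H_b^{k-1}(M,\F)\to H^{k-1}(M)\to H_a^{k-1}(M,\F)\overset{\partial}{\to}H_b^{k}(M,\F)\to\cdots
\end{equation*}
with $\partial[\eta]_a=[d\eta]$.
\end{lemma}

\begin{proof}
The projection $P_a:(\Omega(M),d)\to(\Omega_a(M),d_a)$ is a surjective chain map with kernel $\Omega_b(M)$.
\end{proof}

We will work in local quotients of uniform size. Since $M$ is compact, there is $r>0$ such that in every metric ball $U$ of radius at most $r$, the plaques are the fibers of a Riemannian submersion $U\to\bar U$, $x\mapsto\bar x$, onto a strongly convex ball of the same radius. The curvatures of these \textbf{local quotients} are uniformly bounded, and an inclusion of balls induces an isometric embedding of their quotients. Consequently, a Riemannian construction made in the local quotients at a scale much smaller than $r$ does not depend on the ball that is used. We identify $Q_x$ with $T_{\bar x}\bar U$.

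A continuous foliated map $f:M\to M'$ induces continuous maps $\bar f$ between local quotients. Indeed, suppose that $f(U)\subseteq U'$. A leaf of $\F'$ meets $U'$ in countably many plaques, so the image in $\bar U'$ of a plaque of $U$ is countable and connected, and hence is a point. By uniform continuity, $\bar f$ is defined on a ball about $\bar x$ whose radius does not depend on $x$.

Smooth approximation of foliated maps is due to \'Alvarez L\'opez and Masa \cite{ALM}. We give a short proof of the version we need, using Karcher's center of mass \cite{Ka}.

\begin{lemma}\label{smoothingLemma}
Every continuous foliated map $f:M\to M'$ is a uniform limit of smooth foliated maps. There is $\epsilon_0>0$ such that any two smooth foliated maps $M\to M'$ at uniform distance less than $\epsilon_0$ are smoothly homotopic through foliated maps.
\end{lemma}

\begin{proof}
For $y\in M'$ and a point $v$ near $\bar y$ in a local quotient, let $C(y,v)=\exp_y X$, where $X\in Q'_y$ corresponds to $\exp_{\bar y}^{-1}v$. The map $C$ is smooth. Since horizontal geodesics project to geodesics,
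\begin{equation}\label{correction}
\overline{C(y,v)}=v,\qquad C(y,\bar y)=y,\qquad \dist(y,C(y,v))\leq\dist(\bar y,v).
\end{equation}
Fix a smooth function $\sigma\geq0$ supported in $(-1,1)$ with $\sigma(0)>0$. For small $\epsilon>0$ and $u$ in a local quotient of $M$, put
\begin{equation*}
E_u(v)=\int\sigma\left(\epsilon^{-2}\dist(u,u_1)^2\right)\dist\left(v,\bar f(u_1)\right)^2du_1 .
\end{equation*}
The points $\bar f(u_1)$ that contribute lie within a distance $\delta(\epsilon)$ of $\bar f(u)$, where $\delta(\epsilon)\to0$ uniformly in $u$. By \cite[Section 1]{Ka}, on a ball of fixed small radius about $\bar f(u)$ the function $E_u$ has positive definite Hessian and exactly one critical point $\bar f_\epsilon(u)$, and this point is within $\delta(\epsilon)$ of $\bar f(u)$. Since $E_u(v)$ is smooth in $(u,v)$, the implicit function theorem shows that $\bar f_\epsilon$ is smooth. Choose any smooth map $a_\epsilon:M\to M'$ within $\epsilon$ of $f$, and set
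\begin{equation*}
g_\epsilon(x)=C\left(a_\epsilon(x),\bar f_\epsilon(\bar x)\right).
\end{equation*}
This does not depend on the local quotients, so it defines a smooth map on $M$. By (\ref{correction}), $g_\epsilon$ covers $\bar f_\epsilon$ and is therefore foliated, and $g_\epsilon\to f$ uniformly.

Next let $g_0$ and $g_1$ be close smooth foliated maps. Let $m_t(x)$ be the short geodesic from $g_0(x)$ to $g_1(x)$, and let $n_t(\bar x)$ be the short geodesic from $\bar g_0(\bar x)$ to $\bar g_1(\bar x)$. Then $C(m_t(x),n_t(\bar x))$ is the required homotopy.
\end{proof}

\begin{corollary}\label{functorCorollary}
A continuous foliated map $f$ induces a homomorphism $f^{\ast}$ of the exact sequences in Lemma \ref{sequenceLemma}, namely the one induced by any sufficiently close smooth foliated map. This assignment is functorial, and it is the usual one on ordinary cohomology.
\end{corollary}

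\begin{proof}
Two approximations within $\epsilon_0/2$ of $f$ induce the same maps. Compositions of approximations approximate the composition, and close maps are homotopic.
\end{proof}

\section{The antibasic Chern--Simons classes\label{csSection}}

Let $m=\lfloor q/2\rfloor$. Let $y_1,\dots,y_m$ denote the universal classes $p_1,\dots,p_m$ if $q$ is odd, and $p_1,\dots,p_{m-1},e$ if $q$ is even. They generate a subring $I_q=\Z[y_1,\dots,y_m]$ of $H^{\ast}(BSO(q);\Z)$, and we write $I_q^k$ for its part of cohomological degree $k>0$.

Let $V$ be an oriented Euclidean vector bundle of rank $q$ with a metric connection $D$. Each $\Phi\in I_q^k$ gives an integral class $\Phi(V)$ and a Chern--Weil form $\Phi(D)$. A \textbf{framing} $s$ of $V$ is a global oriented orthonormal frame, which we view as a family of isometries $s(x):\R^q\to V_x$. If $D^s$ is the connection for which $s$ is parallel, then the Chern--Simons form $T\Phi(D,s)$ is the integral over $t\in[0,1]$ of the form $\Phi(tD+(1-t)D^s)$ on the cylinder. It satisfies $dT\Phi(D,s)=\Phi(D)$. We use the same notation for polynomials with real coefficients.

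The transverse Levi-Civita connection $\nabla$ on $Q$ is locally pulled back from the local quotients. Therefore $\Phi(\nabla)$ is basic.

\begin{definition}
For $\Phi\in I_q^k$, the \textbf{basic characteristic class} is $\Phi_b(\F)=[\Phi(\nabla)]\in H_b^k(M,\F)$. If $s$ is a framing of $Q$, the \textbf{antibasic Chern--Simons class} is
\begin{equation*}
\cs_\Phi(\F,s)=[T\Phi(\nabla,s)]_a\in H_a^{k-1}(M,\F).
\end{equation*}
\end{definition}

By Lemma \ref{sequenceLemma}, $\partial\cs_\Phi(\F,s)=\Phi_b(\F)$. We now relate these classes to the secondary classes of \cite{LP1}. Consider the differential graded algebra
\begin{equation*}
RW_q=\Lambda(h_1,\dots,h_m)\otimes\left(\R[y_1,\dots,y_m]/(\text{degree}>q)\right),\qquad dh_i=y_i .
\end{equation*}
By a \textbf{system} on $(M,\F)$ we mean a list $\eta=(\eta_1,\dots,\eta_m)$ of forms such that $\deg\eta_i=\deg y_i-1$ and $d\eta_i$ is basic. Since basic forms of degree greater than $q$ vanish, a system defines a homomorphism
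\begin{equation*}
\Delta_\eta:RW_q\to\Omega(M),\qquad h_i\mapsto\eta_i,\quad y_i\mapsto d\eta_i .
\end{equation*}
The map $\Delta_{\F,s}:H^{\ast}(RW_q)\to H^{\ast}(M)$ is induced by the system $\eta_i=Ty_i(\nabla,s)$.

Define $RW_q^{+}$ in the same way, dividing only by the polynomials of degree greater than $q+1$. The kernel of $RW_q^{+}\to RW_q$ consists of the sums $\sum_I\Psi_Ih_I$, where $h_I=h_{i_1}\cdots h_{i_l}$ runs through the standard basis of the exterior algebra and each $\Psi_I$ is a polynomial of degree $q+1$. The differential is zero on this kernel. So if $z\in RW_q$ is a cocycle and $\tilde z\in RW_q^{+}$ is a lift, then
\begin{equation}\label{obstruction}
d\tilde z=\sum_I\Psi_Ih_I
\end{equation}
depends only on the class of $z$.

\begin{definition}
The class $[z]\in H^{\ast}(RW_q)$ is \textbf{intrinsic} if $d\tilde z=0$.
\end{definition}

The intrinsic classes form a subalgebra, the image of $H^{\ast}(RW_q^{+})$. If $q\not\equiv3\pmod4$, there are no nonzero polynomials of degree $q+1$ in the $y_i$, so every class is intrinsic.

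\begin{lemma}\label{variationLemma}
Let $\tilde\eta_i$ be forms of degree $\deg y_i-1$ on $[0,1]\times M$ whose differentials are basic for the foliation with leaves $\{t\}\times L$, $L\in\F$. Let $\eta^t$ be the system obtained by restriction to $\{t\}\times M$. With $z$ and $\Psi_I$ as in (\ref{obstruction}), we have $\Psi_I(d\tilde\eta)=dt\wedge\nu_I^t$ for basic $q$-forms $\nu_I^t$, and
\begin{equation*}
\Delta_{\eta^1}z-\Delta_{\eta^0}z\equiv\sum_I\int_0^1\nu_I^t\wedge\eta_I^t\,dt
\end{equation*}
modulo exact forms.
\end{lemma}

\begin{proof}
The foliation of the cylinder has codimension $q+1$. This gives the expression for $\Psi_I(d\tilde\eta)$, and it shows that $\tilde\eta$ defines a homomorphism on $RW_q^{+}$. The image $\alpha$ of $\tilde z$ restricts to $\Delta_{\eta^t}z$ on $\{t\}\times M$, and $d\alpha=\sum_Idt\wedge\nu_I^t\wedge\eta_I^t$. Now apply the homotopy formula to $\alpha$.
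\end{proof}

\begin{proposition}\label{determineProp}
Let $\eta^0$ and $\eta^1$ be systems with $[\eta_i^0]_a=[\eta_i^1]_a$ for all $i$, and let $z\in RW_q$ be a cocycle.
\begin{enumerate}
\item If $[z]$ is intrinsic or $H_b^q(M,\F)=0$, then $[\Delta_{\eta^0}z]=[\Delta_{\eta^1}z]$ in $H^{\ast}(M)$.
\item If $z=h_i\Theta$ for a monomial $\Theta$ in the $y_j$, then $[\Delta_{\eta^0}z]_a=[\Delta_{\eta^1}z]_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{sequenceLemma}, $\eta_i^1=\eta_i^0+\beta_i+d\zeta_i$ with $\beta_i$ basic. Put $\tilde\eta_i=\eta_i^0+t\beta_i+d(t\zeta_i)$. Then
\begin{equation*}
d\tilde\eta_i=d\eta_i^0+t\,d\beta_i+dt\wedge\beta_i
\end{equation*}
is basic on the cylinder, so Lemma \ref{variationLemma} applies, and the $\nu_I^t$ are polynomial in $t$. If $[z]$ is intrinsic, they are all zero. If $H_b^q(M,\F)=0$, write $\nu_I^t=d\mu_I^t$ with $\mu_I^t$ basic and polynomial in $t$. Each form $\mu_I^t\wedge d\eta_i^t$ is basic of degree greater than $q$ and thus vanishes. Hence $\nu_I^t\wedge\eta_I^t=d(\mu_I^t\wedge\eta_I^t)$, which proves (1). In case (2) only $I=\emptyset$ occurs in (\ref{obstruction}), and $\int_0^1\nu_\emptyset^t\,dt$ is basic.
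\end{proof}

\section{The transverse differential of a homeomorphism\label{differentialSection}}

Let $\mathcal{E}$ be the space of continuous, injective, orientation preserving maps from the closed unit disk of $\R^q$ to $\R^q$ that fix the origin, with the uniform topology. Let $V$ and $V'$ be oriented Euclidean bundles of rank $q$ over a compact polyhedron. A \textbf{topological equivalence} from $V$ to $V'$ is a continuous map from the closed unit disk bundle of $V$ to $V'$ that covers the identity and is given on each fiber by an element of $\mathcal{E}$. The image of the sphere bundle stays at a positive distance from the zero section. By invariance of domain, the image of the disk bundle then contains a neighborhood of the zero section. So a topological equivalence is an isomorphism of oriented microbundles, and we may use Novikov's theorem in the following form.

\begin{theorem}[\cite{No}, {\cite[Essay V]{KS}}]\label{novikovTheorem}
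If there is a topological equivalence from $V$ to $V'$, then $\Phi(V)=\Phi(V')$ in rational cohomology for all $\Phi\in I_q$.
\end{theorem}

For the Pontryagin classes this follows from the isomorphism $H^{\ast}(B\mathrm{Top};\Q)\cong H^{\ast}(BO;\Q)$. For the Euler class it follows by excision, applied to the Thom class.

From now on, $\F$ and $\F'$ have the same codimension.

\begin{definition}
A continuous foliated map $f:M\to M'$ is \textbf{topologically transverse} if the maps $\bar f$ are locally injective and preserve orientation.
\end{definition}

A \textbf{foliated homeomorphism} is a homeomorphism that takes leaves onto leaves. Its inverse induces local inverses of the maps $\bar f$. It is therefore topologically transverse for one of the two orientations of $Q$.

Let $f$ be topologically transverse. By compactness, for all small $\rho>0$ the formula
\begin{equation}\label{transverseDifferential}
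D_xf(v)=\rho^{-1}\exp_{\bar f(\bar x)}^{-1}\bar f\left(\exp_{\bar x}\rho v\right),\qquad v\in Q_x,\ |v|\leq1,
\end{equation}
defines a topological equivalence from $Q$ to $f^{\ast}Q'$. Given framings $s$ of $Q$ and $s'$ of $Q'$, we say that $f$ \textbf{preserves the framings} if the map
\begin{equation*}
\theta_f:M\to\mathcal{E},\qquad\theta_f(x)=s'(f(x))^{-1}\circ D_xf\circ s(x),
\end{equation*}
is homotopic to a constant. This does not depend on $\rho$. If $f$ is a foliated diffeomorphism, then $D_xf$ tends to the usual differential on $Q_x$ as $\rho\to0$. In that case the condition holds whenever the differential carries $s$ to a trivialization homotopic to $s'$.

Fix $\rho$ and a smooth foliated map $g$ close to $f$, as in Lemma \ref{smoothingLemma}. Let $\Pi_x:Q'_{f(x)}\to Q'_{g(x)}$ be parallel transport in a local quotient along the short geodesic from $\bar f(\bar x)$ to $\bar g(\bar x)$. Then
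\begin{equation}\label{phiFormula}
\phi_x=\Pi_x\circ D_xf
\end{equation}
is a topological equivalence from $Q$ to $g^{\ast}Q'$. Its essential property is that, read in the local quotients, $\phi_x$ depends only on $\bar x$.

The next proof combines two standard devices. One is the use of equivariant cohomology on Molino's frame bundle (see for instance \cite{GT}, \cite{To}). The other is the passage to a Borel construction in order to apply Novikov's theorem to an equivariant bundle.

\begin{proposition}\label{extensionProp}
Let $f$, $g$ and $\phi$ be as above, and let $k\geq1$. There exist a closed manifold $B$ containing $M$ as a submanifold, and oriented Euclidean bundles $V$, $V'$ over $B$ with metric connections $D$, $D'$, with the following properties.
\begin{enumerate}
\item The restrictions of $(V,D)$ and $(V',D')$ to $M$ are $(Q,\nabla)$ and $g^{\ast}(Q',\nabla')$.
\item The map $\phi$ extends to a topological equivalence from $V$ to $V'$.
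\item If $\Phi\in I_q^k$ and $\gamma\in\Omega^{k-1}(B)$ satisfy $d\gamma=\Phi(D')-\Phi(D)$, then
\begin{equation*}
[\gamma|_M]_a=0\in H_a^{k-1}(M,\F).
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K=SO(q)\times SO(q)$, with Lie algebra $\mathfrak{k}$. Let $\widehat M\to M$ be the principal $K$-bundle whose fiber at $x$ consists of the pairs $(u,u')$ of oriented orthonormal frames of $Q_x$ and $Q'_{g(x)}$. It is a closed, connected manifold. The connections $\nabla$ and $g^{\ast}\nabla'$ define a connection form $\omega$ on $\widehat M$, and the first frame defines the $\R^q$-valued solder form $\vartheta$. Since $g$ is foliated, over a small ball $U$ the bundle and both forms are pulled back from
\begin{equation}\label{localBundle}
\operatorname{Fr}(\bar U)\times_{\bar U}\bar g^{\ast}\operatorname{Fr}(\bar U'),
\end{equation}
where $\operatorname{Fr}$ denotes the oriented orthonormal frame bundle. On the manifold (\ref{localBundle}), the components of $\vartheta$ and $\omega$ form a coframe. Hence $\ker\vartheta\cap\ker\omega$ is tangent to a $K$-invariant, transversally parallelizable foliation $\widehat\F$ of $\widehat M$. The form $\omega$ is basic for $\widehat\F$, and $T\widehat\F$ projects onto $T\F$.

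By Molino's structure theorem \cite[Chapter 4]{Mo}, the leaf closures of a transversally parallelizable foliation on a closed, connected manifold are the fibers of a smooth fiber bundle. Let $\pi:\widehat M\to Z$ be this bundle for $\widehat\F$. The action of $K$ descends to a smooth action on the closed manifold $Z$. Consider the continuous map
\begin{equation*}
\widehat M\to\mathcal{E},\qquad (u,u')\mapsto (u')^{-1}\circ\phi_x\circ u .
\end{equation*}
By (\ref{transverseDifferential}) and (\ref{phiFormula}), it factors locally through (\ref{localBundle}). It is therefore constant on the leaves of $\widehat\F$, and by continuity on their closures. So it descends to a continuous map $\psi:Z\to\mathcal{E}$, and
\begin{equation}\label{equivariance}
\psi\left(z\cdot(a,b)\right)=b^{-1}\circ\psi(z)\circ a,\qquad(a,b)\in K.
\end{equation}

Let $E$ be the product of two copies of the Stiefel manifold of orthonormal $q$-frames in $\R^N$. It is closed and $(N-q-1)$-connected, and $K$ acts freely on it. For large $N$, the bundle $\widehat M$ is classified by a smooth embedding $M\to E/K$, which is covered by an equivariant embedding $c:\widehat M\to E$. Using a tubular neighborhood and a partition of unity, extend $\omega$ to a connection $\omega_E$ on $E\to E/K$. Put
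\begin{equation*}
B=(E\times Z)/K.
\end{equation*}
The map $(c,\pi)$ induces an embedding $M\to B$, over which the principal bundle $E\times Z\to B$ with the connection $\omega_E$ restricts to $(\widehat M,\omega)$. Let $(V,D)$ and $(V',D')$ be associated to the standard representations of the two factors of $K$. Then (1) holds. By (\ref{equivariance}), the formula
\begin{equation*}
[p,z,v]\mapsto[p,z,\psi(z)v],\qquad p\in E,\ z\in Z,\ |v|\leq 1,
\end{equation*}
is a well-defined topological equivalence from $V$ to $V'$. It restricts to $\phi$, which proves (2).

Let $W(\mathfrak{k})$ be the Weil algebra, and let $A$ be the complex of $K$-invariant, $K$-horizontal elements of $W(\mathfrak{k})\otimes\Omega(Z)$. Substituting $\omega_E$ and its curvature for the generators of $W(\mathfrak{k})$ gives a chain map $\cw:A\to\Omega(B)$. By the equivariant de Rham theorem \cite[Chapters 2--4]{GS}, it induces an isomorphism on cohomology in degrees at most $k$ once $N$ is large enough, which we assume. For $a\in A$, the pullback of $\cw(a)|_M$ to $\widehat M$ is a polynomial in the components of $\omega$ and $d\omega$ and in forms pulled back by $\pi$. All of these are basic for $\widehat\F$. Since $T\widehat\F$ projects onto $T\F$, we conclude that
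\begin{equation}\label{cwBasic}
\cw(A)|_M\subseteq\Omega_b(M).
\end{equation}

Now let $\Phi$ and $\gamma$ be as in (3). We have $\Phi(D')-\Phi(D)=\cw(a)$, where $a$ is an invariant polynomial on $\mathfrak{k}$ and hence a cocycle of $A$. Since $\cw(a)$ is exact, $a=db$ for some $b\in A$. The form $\gamma-\cw(b)$ is closed, so it equals $\cw(b_1)+d\gamma_1$ for some $b_1\in A$ and $\gamma_1\in\Omega(B)$. Thus
\begin{equation*}
\gamma|_M=\cw(b+b_1)|_M+d(\gamma_1|_M),
\end{equation*}
and (3) follows from (\ref{cwBasic}) and Lemma \ref{sequenceLemma}.
\end{proof}

\section{Topological invariance\label{invarianceSection}}

In this section $f:(M,\F)\to(M',\F')$ is a topologically transverse map between Riemannian foliations of closed manifolds, for example a foliated homeomorphism that preserves the transverse orientations. In the proofs, $g$ is a smooth foliated map close enough to $f$ to induce the maps $f^{\ast}$ of Corollary \ref{functorCorollary}, and we use the notation of Proposition \ref{extensionProp}.

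We recall Kervaire's relative characteristic classes \cite{Ke}. If $s$ is a framing of $V|_M$, we can use it to glue $V$ to the trivial bundle over the cone $CM$. The resulting bundle $V/s$ over $B\cup CM$ has a class
\begin{equation*}
\Phi(V,s):=\Phi(V/s)\in H^k(B\cup CM;\Z)=H^k(B,M;\Z),
\end{equation*}
which maps to $\Phi(V)$ in $H^k(B;\Z)$. The real cohomology of $(B,M)$ is computed by the complex
\begin{equation*}
\Omega^k(B)\oplus\Omega^{k-1}(M),\qquad d(\alpha,\eta)=(d\alpha,\alpha|_M-d\eta),
\end{equation*}
and there $\Phi(V,s)$ is represented by $(\Phi(D),T\Phi(D|_M,s))$. Indeed, the class of this pair is independent of $D$ by the transgression formula, and the assertion is clear if an extension of $s$ is parallel near $M$.

\begin{theorem}\label{csTheorem}
(Invariance of the Antibasic Chern--Simons Classes) Let $s$ and $s'$ be framings of $Q$ and $Q'$, and let $\Phi\in I_q^k$. There is a closed $(k-1)$-form $\tau$ on $M$ with rational periods such that
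\begin{equation*}
f^{\ast}\cs_\Phi(\F',s')=\cs_\Phi(\F,s)+[\tau]_a .
\end{equation*}
If $f$ preserves the framings, this holds with $\tau=0$.
\end{theorem}

\begin{proof}
Consider the class
\begin{equation*}
x=\Phi(V',g^{\ast}s')-\Phi(V,s)\in H^k(B,M;\Q).
\end{equation*}
By Proposition \ref{extensionProp}(2) and Theorem \ref{novikovTheorem}, its image in $H^k(B;\Q)$ is zero. So $x$ comes from $H^{k-1}(M;\Q)$, and it is represented by $(0,\tau)$ for a closed form $\tau$ with rational periods.

Suppose that $f$ preserves the framings. In the framings $s$ and $g^{\ast}s'$, the equivalence $\phi$ is the product of $\theta_f$ and the map
\begin{equation*}
M\to SO(q),\qquad y\mapsto s'(g(y))^{-1}\circ\Pi_y\circ s'(f(y)).
\end{equation*}
For $g$ close to $f$, this map is close to the identity element. The product is therefore homotopic to a constant, and it extends to a map $CM\to\mathcal{E}$. Together with the equivalence over $B$, this extension defines a topological equivalence from $V/s$ to $V'/g^{\ast}s'$. Theorem \ref{novikovTheorem}, applied to $B\cup CM$, gives $x=0$. In this case we take $\tau=0$.

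In both cases, the pair
\begin{equation*}
\left(\Phi(D')-\Phi(D),\ g^{\ast}T\Phi(\nabla',s')-T\Phi(\nabla,s)-\tau\right)
\end{equation*}
is exact, so it equals $(d\gamma,\gamma|_M-d\zeta)$ for some $\gamma$ and $\zeta$. By Proposition \ref{extensionProp}(3), its second entry has zero antibasic class. Finally, $P_ag^{\ast}P_a'=P_ag^{\ast}$ because $g^{\ast}$ preserves basic forms, so that $[g^{\ast}T\Phi(\nabla',s')]_a=f^{\ast}\cs_\Phi(\F',s')$.
\end{proof}

For trivial normal bundles, the next theorem follows by applying $\partial$. The direct argument needs no framing.

\begin{theorem}\label{basicTheorem}
(Invariance of the Basic Pontryagin and Euler Classes) For every $\Phi\in I_q^k$,
\begin{equation*}
f^{\ast}\Phi_b(\F')=\Phi_b(\F)\in H_b^k(M,\F).
\end{equation*}
\end{theorem}

\begin{proof}
By Proposition \ref{extensionProp}(2) and Theorem \ref{novikovTheorem}, $\Phi(D')-\Phi(D)=d\gamma$ for some form $\gamma$ on $B$. By Proposition \ref{extensionProp}(3), $\gamma|_M$ differs from a basic form $\beta$ by an exact form. Hence $g^{\ast}\Phi(\nabla')-\Phi(\nabla)=d\beta$.
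\end{proof}

Cheeger and Simons \cite[Sections 1 and 2]{ChS} associate to $\Phi\in I_q^k$ and $(V,D)$ a differential character $\widehat\Phi(D)$. This is a homomorphism from smooth $(k-1)$-cycles to $\R/\Z$. It is natural under pullback, and it has curvature $\Phi(D)$ and integral class $\Phi(V)$. A character with zero integral class is given by integrating a form $\gamma$, and its curvature is then $d\gamma$. A character with zero curvature is a cohomology class with coefficients in $\R/\Z$. For $k>q$ we thus obtain $\widehat\Phi(\F):=\widehat\Phi(\nabla)\in H^{k-1}(M;\R/\Z)$.

\begin{theorem}\label{characterTheorem}
Let $\Phi\in I_q^k$ with $k>q$. Then a positive integer multiple of $f^{\ast}\widehat\Phi(\F')-\widehat\Phi(\F)$ lies in the image of $H_b^{k-1}(M,\F)$. In particular, if $k\geq q+2$, this difference has finite order.
\end{theorem}

\begin{proof}
Since $B$ is closed, Theorem \ref{novikovTheorem} shows that the integral class $\Phi(V')-\Phi(V)$ has some finite order $l$. Hence the character $l(\widehat\Phi(D')-\widehat\Phi(D))$ is given by a form $l\gamma$, and $d\gamma=\Phi(D')-\Phi(D)$. By Proposition \ref{extensionProp}(3), the restriction of this character to $M$ is given by a basic $(k-1)$-form. That form is closed because $k>q$, and it is zero if $k\geq q+2$. The restriction equals $l(g^{\ast}\widehat\Phi(\F')-\widehat\Phi(\F))$, and $g$ is homotopic to $f$.
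\end{proof}

\begin{theorem}\label{secondaryTheorem}
(Invariance of the Secondary Classes) Let $s$ and $s'$ be framings of $Q$ and $Q'$.
\begin{enumerate}
\item If $f$ preserves the framings, then
\begin{equation}\label{secondaryIdentity}
f^{\ast}\Delta_{\F',s'}[z]=\Delta_{\F,s}[z]
\end{equation}
for every intrinsic class $[z]$. If in addition $q\not\equiv3\pmod4$ or $H_b^q(M,\F)=0$, this holds for all $[z]\in H^{\ast}(RW_q)$.
\item Let $z=h_i\Theta$, where $\Theta$ is a monomial of positive degree in the $y_j$, and make no assumption on the framings. If $\deg(y_i\Theta)\geq q+2$, then (\ref{secondaryIdentity}) holds. If $\deg(y_i\Theta)=q+1$, its two sides have the same image in $H_a^q(M,\F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau_i$ be the form given by Theorem \ref{csTheorem} for $\Phi=y_i$. The systems
\begin{equation*}
\eta_i^0=Ty_i(\nabla,s)+\tau_i,\qquad\eta_i^1=g^{\ast}Ty_i(\nabla',s')
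\end{equation*}
have the same antibasic classes, and $[\Delta_{\eta^1}z]=f^{\ast}\Delta_{\F',s'}[z]$. In case (1) we have $\tau_i=0$, so $[\Delta_{\eta^0}z]=\Delta_{\F,s}[z]$. The same equality holds in case (2), because the extra term $\tau_i\wedge\Theta(\nabla)=\tau_i\wedge dT\Theta(\nabla,s)$ is exact. Also $[h_i\Theta]$ is intrinsic when $\deg(y_i\Theta)\geq q+2$. All the assertions now follow from Proposition \ref{determineProp}.
\end{proof}

By Masa's theorem \cite{Ma}, the condition $H_b^q(M,\F)=0$ means that $\F$ is not taut.

\begin{corollary}
Let $\F_t$, $0\leq t\leq1$, be a smooth family of transversally oriented Riemannian foliations on $M$, with bundle-like metrics that depend smoothly on $t$. If $\widehat\Phi(\F_t)$ is not constant for some $\Phi\in I_q^k$ with $k\geq q+2$, then the family contains uncountably many foliated homeomorphism types.
\end{corollary}

\begin{proof}
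The homeomorphisms of $M$ act on $H^{k-1}(M;\R/\Z)=\operatorname{Hom}(H_{k-1}(M;\Z),\R/\Z)$ through a countable group, and the torsion subgroup is countable. By Theorem \ref{characterTheorem}, applied with both transverse orientations, each homeomorphism type accounts for countably many values of $\widehat\Phi(\F_t)$. A nonconstant continuous path takes uncountably many values.
\end{proof}

\begin{remark}\label{orientationRemark}
Suppose that $f$ is a foliated homeomorphism and that $\Phi$ involves only Pontryagin classes. Then Theorem \ref{basicTheorem} and the last assertion of Theorem \ref{characterTheorem} hold without any orientability assumption. Indeed, Lemma \ref{smoothingLemma} does not use orientations, and $f$ lifts to finite covers on which everything is oriented. By the transfer, pullback to a finite cover is injective on basic cohomology, and its kernel on cohomology with coefficients in $\R/\Z$ is torsion.
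\end{remark}

\section{The case of linear flows on spheres\label{flowSection}}

We now show that Theorem \ref{secondaryTheorem}(1) cannot be extended to any further universal class. We first need the characteristic classes of linear flows. They are known (compare \cite{LP2}, \cite{To}, \cite{GNT}), but we include the short calculation in the form that we use.

Let $w=(w_1,\dots,w_n)$ be a list of positive numbers, $n\geq 2$, and let $\F_w$ be the foliation of $S^{2n-1}\subset\C^n$ by the orbits of the Killing field $\xi=\sum w_j\partial_{\theta_j}$, where $z_j=r_je^{i\theta_j}$. The round metric is bundle-like. The form $\eta=\sum w_j^{-1}r_j^2\,d\theta_j$ is invariant under the flow, and $\eta(\xi)=1$, so $d\eta$ is basic. Every term of $\eta\wedge(d\eta)^{n-1}$ contains each $d\theta_j$ once. Comparing with the Hopf fibration, we get
\begin{equation}\label{volumeFormula}
\int_{S^{2n-1}}\eta\wedge(d\eta)^{n-1}=\frac{(2\pi)^n}{w_1\cdots w_n}.
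\end{equation}
The position vector and $\xi/|\xi|$ identify $Q\oplus\R^2$ with the trivial bundle with fiber $\C^n$. Let $s_0$ be the constant framing of this bundle, and let $\nabla^w$ be the sum of $\nabla$ and the trivial connection on $\R^2$. For a polynomial $\Psi$ in the Pontryagin classes, let $\Psi(w)$ be its value when $p_j$ is the $j$-th elementary symmetric function of $w_1^2,\dots,w_n^2$.

\begin{lemma}\label{flowLemma}
Let $x=[d\eta/2\pi]\in H_b^2(S^{2n-1},\F_w)$. Then $x^{n-1}\neq0$, and the total basic Pontryagin class of $\F_w$ is $\prod_j(1+w_j^2x^2)$. If $\Psi$ is a real polynomial of degree $2n$ in the Pontryagin classes, then
\begin{equation*}
\int_{S^{2n-1}}T\Psi(\nabla^w,s_0)=\frac{\Psi(w)}{w_1\cdots w_n}.
\end{equation*}
\end{lemma}

\begin{proof}
If $(d\eta)^{n-1}=d\beta$ with $\beta$ basic, then the integral (\ref{volumeFormula}) equals $\int d\eta\wedge\beta$. This is zero, because the integrand is basic of degree $2n-1$. Hence $x^{n-1}\neq0$.

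The connections $\nabla^w$ and $D^w=d-i\operatorname{diag}(w)\eta$ are invariant under the linear flow, and for both of them the covariant derivative along $\xi$ is the Lie derivative. The transgression forms between them are therefore basic, and in degree $2n-1$ they vanish. So we may calculate with $D^w$. Its total Pontryagin form is $\prod_j(1+(w_j\,d\eta/2\pi)^2)$, and
\begin{equation*}
T\Psi(D^w,s_0)=(2\pi)^{-n}\Psi(w)\,\eta\wedge(d\eta)^{n-1}.
\end{equation*}
The result follows from (\ref{volumeFormula}).
\end{proof}

\begin{lemma}\label{metricLemma}
Let $q\equiv3\pmod4$, and let $\Psi\neq0$ be a real polynomial of degree $q+1$ in the Pontryagin classes. For a metric $\mu$ on $S^q$, identify $(TS^q,\mu)$ with the round tangent bundle by the positive symmetric isometry. Let $D^\mu$ be the sum of the Levi-Civita connection of $\mu$ and the trivial connection, on $TS^q\oplus\R=S^q\times\R^{q+1}$. Then
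\begin{equation*}
S_\Psi(\mu)=\int_{S^q}T\Psi(D^\mu,s_0)
\end{equation*}
is not a constant function of $\mu$.
\end{lemma}

\begin{proof}
Write $q=2n-1$ and fix $w$. Let $\chi$ be the one-form with kernel $Q=\xi^{\perp}$ and $\chi(\xi)=1$. Let $\mu_\epsilon$ be the sum of the round metric on $Q$ and $\epsilon^2\chi^2$. Choose a local basic orthonormal coframe $e^i$ of $Q$, with connection forms $\omega^Q_{ij}$. Since $d\chi$ is basic, we may write $d\chi=\frac12\sum F_{ij}e^i\wedge e^j$ with $F_{ji}=-F_{ij}$. In the coframe $e^0=\epsilon\chi$, $e^i$, the structure equations show that the Levi-Civita connection of $\mu_\epsilon$ has the forms
\begin{equation*}
\omega_{ij}=\omega_{ij}^Q-\tfrac{1}{2}\epsilon^2F_{ij}\chi,\qquad\omega_{0i}=\tfrac{1}{2}\epsilon\sum_jF_{ij}e^j .
\end{equation*}
Thus $D^{\mu_\epsilon}\to\nabla^w$ smoothly as $\epsilon\to0$, and Lemma \ref{flowLemma} gives
\begin{equation*}
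S_\Psi(\mu_\epsilon)\to\frac{\Psi(w)}{w_1\cdots w_n}.
\end{equation*}
The polynomial $\Psi(w)$ is nonzero and is even in each variable, so it is not a constant multiple of $w_1\cdots w_n$. Hence the limit depends on $w$.
\end{proof}

\begin{theorem}\label{sharpTheorem}
For $[z]\in H^{\ast}(RW_q)$, the following statements about framed Riemannian foliations of codimension $q$ on closed manifolds are equivalent.
\begin{enumerate}
\item Every foliated homeomorphism that preserves the transverse orientations and the framings preserves $\Delta_{\F,s}[z]$.
\item The class $\Delta_{\F,s}[z]$ never changes when the bundle-like metric and the framing are deformed with $\F$ fixed.
\item The class $[z]$ is intrinsic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{secondaryTheorem} shows that (3) implies (1). Applying (1) to the identity map, with two different metrics, gives (2).

Suppose that $[z]$ is not intrinsic. We may assume that $z$ is homogeneous. Then $q\equiv3\pmod4$, and some $\Psi_I$ in (\ref{obstruction}) is nonzero. By Lemma \ref{metricLemma}, there is a smooth path $\mu_t$ of metrics on $S^q$ such that the numbers
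\begin{equation*}
c_I=S_{\Psi_I}(\mu_1)-S_{\Psi_I}(\mu_0)
\end{equation*}
are not all zero. Let $M=SO(q+1)$ be the frame bundle of the round sphere, foliated by the fibers of $M\to S^q$. Choose bundle-like metrics that induce $\mu_t$ on $S^q$. Under the identifications of Lemma \ref{metricLemma}, the tautological framing $s$ of $Q$ is orthonormal for each $t$, and the transverse Levi-Civita connections form a connection $\tilde\nabla$ over $[0,1]\times M$ that is pulled back from $[0,1]\times S^q$.

We apply Lemma \ref{variationLemma} to $\tilde\eta_i=Ty_i(\tilde\nabla,s)$. The forms $\nu_I^t$ come from $S^q$, and by Stokes' theorem
\begin{equation*}
\int_0^1\left(\int_{S^q}\nu_I^t\right)dt=c_I .
\end{equation*}
On each fiber, the $\eta_i^t$ restrict to the standard generators of the exterior algebra $H^{\ast}(SO(q))$. So the $\eta_I^t$ restrict to a basis $x_I$, and $\sum c_Ix_I\neq0$. Since $q$ is odd, the restriction $H^{\ast}(SO(q+1))\to H^{\ast}(SO(q))$ is onto. By Poincar\'e duality on the fiber, there is then a closed form $\zeta$ on $M$ with $\int_{SO(q)}\sum c_Ix_I\wedge\zeta\neq0$. Integrating first over the fibers, we obtain
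\begin{equation*}
\int_M\left(\Delta_{\eta^1}z-\Delta_{\eta^0}z\right)\wedge\zeta=\pm\int_{SO(q)}\sum_Ic_Ix_I\wedge\zeta\neq0 .
\end{equation*}
Thus (2) fails.
\end{proof}

\section{Examples\label{examplesSection}}

The first example shows that the invariants of Section \ref{invarianceSection} are not visible in the ordinary Pontryagin classes, and that the Riemannian hypothesis matters.

\begin{example}\label{sphereExample}
By Lemma \ref{flowLemma}, the $j$-th basic Pontryagin class of $\F_w$ is nonzero for $0<2j\leq n-1$. On the other hand $H^{4j}(S^{2n-1})=0$, and for rationally independent weights the space of leaf closures is a simplex. So these classes can be detected neither on the manifold nor on the space of leaf closures.

For $n=2$ and $w=(1,\lambda)$, write $\F_\lambda=\F_w$. Here $q=2$, and Lemma \ref{flowLemma} gives
\begin{equation*}
\widehat{p_1}(\F_\lambda)[S^3]=\lambda+\lambda^{-1}\pmod\Z .
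\end{equation*}
By Theorem \ref{characterTheorem}, this number is a topological invariant modulo $\Q$, up to the sign given by the orientation of $S^3$. For $\lambda\in\C\setminus\R$, the field $z_1\partial_{z_1}+\lambda z_2\partial_{z_2}$ still cuts out a transversely holomorphic flow on $S^3$, but the flow is not Riemannian. Its Bott invariant, suitably normalized, is $2+\lambda+\lambda^{-1}$ \cite{Bo}. All of these flows are homeomorphic, by a theorem of Guckenheimer \cite{Gu}. Thus the analogue of Theorem \ref{characterTheorem} fails for transversely holomorphic flows.
\end{example}

The next example shows that our theorems cannot be proved by finding an isomorphism of the normal bundles that respects the holonomy.

\begin{example}
Cappell and Shaneson \cite{CaS} found orthogonal matrices $A$ and $A'$ of finite order that are conjugate by a homeomorphism fixing the origin, but are not linearly conjugate. Replacing them by $A\oplus A$ and $A'\oplus A'$, we may assume that they lie in $SO(q)$. They act isometrically on $S^q=\R^q\cup\{\infty\}$. Their mapping tori carry Riemannian flows, and the conjugacy induces a foliated homeomorphism $f$. Along the closed leaf through the origin, $Q$ and $f^{\ast}Q'$ have holonomies $A$ and $A'$. These have different characteristic polynomials. So the two bundles are not isomorphic as foliated bundles, even after taking multiples and adding a common summand.
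\end{example}

Both $H_b^{\ast}$ and $H_a^{\ast}$ are foliated homotopy invariants of Riemannian foliations \cite{BRA}, \cite{HR}. Our last example shows that the characteristic classes are not.

\begin{example}
Eells and Kuiper \cite{EK} constructed closed smooth $8$-manifolds of signature one, with the homotopy type of $S^4\cup e^8$, on which the Pontryagin number $p_1^2$ takes infinitely many values. Only finitely many elements of $\pi_7(S^4)$ have Hopf invariant one. So among these manifolds there is a smooth homotopy equivalence $u:X\to X'$, of degree one, with $p_1^2[X]\neq p_1^2[X']$.

Let $\F$ be the flow on $M=S^3\times X$ that is the product of $\F_\lambda$ and the foliation of $X$ by points. Define $\F'$ on $S^3\times X'$ in the same way. Then $q=10$, and $\operatorname{id}\times u$ is a smooth foliated homotopy equivalence. It does not preserve the first basic Pontryagin class, since that class maps to $p_1(X)$ in $H^4(M)$.

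Now take $\Phi=p_1^3$, which has degree $q+2$. Let $\alpha=Tp_1(\nabla^w,s_0)$, a closed form on $S^3$ with integral $\lambda+\lambda^{-1}$. The first Pontryagin character of $Q$ is $a+b$, where $a$ is given by the form $\alpha$ and $b$ is pulled back from the first Pontryagin character of $X$. In the ring of differential characters, the product of $a$ with a character of curvature $\Omega$ is given by $\alpha\wedge\Omega$. Hence $a^2=0$. Also $b^3=0$, because $\dim X=8$. Therefore
\begin{equation*}
\widehat\Phi(\F)[M]=(3ab^2)[M]=3\left(\lambda+\lambda^{-1}\right)p_1^2[X]\pmod\Z .
\end{equation*}
For transcendental $\lambda$, it follows that $(\operatorname{id}\times u)^{\ast}\widehat\Phi(\F')-\widehat\Phi(\F)$ has infinite order. Thus Theorems \ref{basicTheorem} and \ref{characterTheorem} both fail for foliated homotopy equivalences.
\end{example}

\begin{thebibliography}{99}

\bibitem{AL} J. A. \'Alvarez L\'opez, \emph{The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. \textbf{10} (1992), 179--194.

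\bibitem{ALM} J. A. \'Alvarez L\'opez and X. M. Masa, \emph{Morphisms between complete Riemannian pseudogroups}, Topology Appl. \textbf{155} (2008), 544--604.

\bibitem{BRA} M.-T. Benameur and A. Rey-Alcantara, \emph{La signature basique est un invariant d'homotopie feuillet\'ee}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 787--791.

\bibitem{Bo} R. Bott, \emph{On the Lefschetz formula and exotic characteristic classes}, Symposia Mathematica X, Academic Press, 1972, 95--105.

\bibitem{CaS} S. E. Cappell and J. L. Shaneson, \emph{Non-linear similarity}, Ann. of Math. \textbf{113} (1981), 315--355.

\bibitem{ChS} J. Cheeger and J. Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem{CS} S.-S. Chern and J. Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. \textbf{99} (1974), 48--69.

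\bibitem{EK} J. Eells and N. H. Kuiper, \emph{Manifolds which are like projective planes}, Publ. Math. IH\'ES \textbf{14} (1962), 5--46.

\bibitem{EKN} A. El Kacimi Alaoui and M. Nicolau, \emph{On the topological invariance of the basic cohomology}, Math. Ann. \textbf{295} (1993), 627--634.

\bibitem{Gh} \'E. Ghys, \emph{L'invariant de Godbillon--Vey}, Ast\'erisque \textbf{177--178} (1989), 155--181.

\bibitem{GNT} O. Goertsches, H. Nozawa and D. T\"oben, \emph{Localization of Chern--Simons type invariants of Riemannian foliations}, Israel J. Math. \textbf{222} (2017), 867--920.

\bibitem{GT} O. Goertsches and D. T\"oben, \emph{Equivariant basic cohomology of Riemannian foliations}, J. Reine Angew. Math. \textbf{745} (2018), 1--40.

\bibitem{Gu} J. Guckenheimer, \emph{Hartman's theorem for complex flows in the Poincar\'e domain}, Compositio Math. \textbf{24} (1972), 75--82.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.

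\bibitem{HR1} G. Habib and K. Richardson, \emph{Homotopy invariance of cohomology and signature of a Riemannian foliation}, Math. Z. \textbf{293} (2019), 579--595.

\bibitem{HR} G. Habib and K. Richardson, \emph{New cohomological invariants of foliations}, arXiv preprint, June 2019.

\bibitem{Hu} S. Hurder, \emph{Characteristic classes for Riemannian foliations}, arXiv:0806.3589.

\bibitem{HK} S. Hurder and A. Katok, \emph{Differentiability, rigidity and Godbillon--Vey classes for Anosov flows}, Publ. Math. IH\'ES \textbf{72} (1990), 5--61.

\bibitem{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem{Ke} M. A. Kervaire, \emph{Relative characteristic classes}, Amer. J. Math. \textbf{79} (1957), 517--558.

\bibitem{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.

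\bibitem{LP1} C. Lazarov and J. Pasternack, \emph{Secondary characteristic classes for Riemannian foliations}, J. Differential Geom. \textbf{11} (1976), 365--385.

\bibitem{LP2} C. Lazarov and J. Pasternack, \emph{Residues and characteristic classes for Riemannian foliations}, J. Differential Geom. \textbf{11} (1976), 599--612.

\bibitem{Ma} X. Masa, \emph{Duality and minimality in Riemannian foliations}, Comment. Math. Helv. \textbf{67} (1992), 17--27.

\bibitem{Mo} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{No} S. P. Novikov, \emph{Topological invariance of rational classes of Pontrjagin}, Dokl. Akad. Nauk SSSR \textbf{163} (1965), 298--300.

\bibitem{PR} E. Park and K. Richardson, \emph{The basic Laplacian of a Riemannian foliation}, Amer. J. Math. \textbf{118} (1996), 1249--1275.

\bibitem{Pa} J. Pasternack, \emph{Foliations and compact Lie group actions}, Comment. Math. Helv. \textbf{46} (1971), 467--477.

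\bibitem{Ra} G. Raby, \emph{Invariance des classes de Godbillon--Vey par $C^1$-diff\'eomorphismes}, Ann. Inst. Fourier \textbf{38} (1988), 205--213.

\bibitem{To} D. T\"oben, \emph{Localization of basic characteristic classes}, Ann. Inst. Fourier \textbf{64} (2014), 537--570.

\end{thebibliography}

\end{document}
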